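\documentclass[11pt,a4paper]{article}

\usepackage[left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{sectsty}
\usepackage{hyperref}

\sectionfont{\large \sc}
\subsectionfont{\normalsize}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\First}{First}
\DeclareMathOperator{\Last}{Last}

\begin{document}

\noindent{\Large \sc Cuts of reduced words and Perron numbers}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\em Abstract.}
Kolpakov and Talambutsa proved that the word and geodesic growth rates of an $\infty$--spanned Coxeter group are Perron numbers. We give a short proof of their theorem, including its lower bounds, in which the analysis of roots and automata is replaced by cutting reduced words into blocks. The same argument shows that the geodesic growth rate exceeds the word growth rate, unless the group is a free product of groups of order two.

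\section{Introduction}\label{sec:intro}

Let $G$ be a Coxeter group with a standard generating set $S$ of $n$ elements, so that
\[
G=\langle\, S \mid s^2=1,\ (st)^{m(s,t)}=1 \text{ for distinct } s,t\in S \,\rangle,
\]
where $m(s,t)=m(t,s)\in\{2,3,\dots\}\cup\{\infty\}$ and the value $\infty$ imposes no relation. Let $\Gamma$ be the graph on $S$ in which $s$ and $t$ are adjacent when $m(s,t)=\infty$. Following \cite{KT2}, the group $G$ is called \textit{$\infty$--spanned} if $n\geq 3$ and $\Gamma$ is connected.

A word over $S$ is \textit{reduced} if no shorter word represents the same element of $G$. We write $\Red(x)$ for the set of reduced words for $x\in G$, $r(x)$ for their number, and $\ell(x)$ for their common length. Let $w_k$ be the number of elements of length $k$, and let $g_k$ be the number of reduced words of length $k$, that is, of geodesics of length $k$ starting at the identity $e$ in the Cayley graph. The \textit{word} and \textit{geodesic growth series} are
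\[
\omega_G(z)=\sum_{k\geq0}w_kz^k=\sum_{x\in G}z^{\ell(x)},\qquad
\gamma_G(z)=\sum_{k\geq0}g_kz^k=\sum_{x\in G}r(x)\,z^{\ell(x)}.
\]
The \textit{growth rates} $\omega(G)$ and $\gamma(G)$ are the reciprocals of their radii of convergence.

A real algebraic integer $\tau\geq1$ is a \textit{Perron number} if each of its other Galois conjugates has modulus less than $\tau$. Kellerhals and Perren \cite{KePe} conjectured that $\omega(G)$ is such a number for every cocompact hyperbolic reflection group. This is known in dimensions two and three \cite{Floyd,Parry,Yu}, and further families are treated in \cite{BY}. Kolpakov and Talambutsa dealt with both growth rates, first for right-angled groups \cite{KT1} and then in the following generality.

\begin{theorem}[{\cite[Theorem 1.1]{KT2}}]\label{thm:Perron}
If $G$ is $\infty$--spanned, then $\omega(G)$ and $\gamma(G)$ are Perron numbers. Moreover, $\omega(G)\geq\varphi=(1+\sqrt5)/2$ and $\gamma(G)\geq\gamma_0$, where $\gamma_0\approx1.769$ is the real root of $x^3-2x-2$.
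\end{theorem}

The proof in \cite{KT2} applies the Perron--Frobenius theorem to two automata of Brink and Howlett, whose states are sets of small roots. Its hard part is the strong connectivity of these automata. This needs a special ordering of $S$, a study of the orbits of roots, and a nested induction on the height and width of a state.

Our purpose is to give a simpler proof. We fix one edge $\{a,b\}$ of $\Gamma$ and cut each reduced word at those occurrences of $ba$ that no relation can disturb. This puts either growth series in the form
\[
N(z)+\frac{A(z)B(z)}{1-P(z)},
\]
where $N$, $A$, $B$, $P$ count uncuttable pieces. The pole nearest to the origin is then located by the triangle inequality. About Coxeter groups we use only Tits' solution of the word problem and the rationality of the two series. Both facts hold for all Coxeter groups, and they do not by themselves give the Perron property: the affine group $\widetilde A_2$ has geodesic growth rate $\sqrt2$, see \cite[\S2]{KT1}.

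Several ideas are borrowed. Walking along $\Gamma$, and taking the lower bounds from a subgroup of rank three, come from \cite{KT1,KT2}; the first assertion of Lemma~\ref{lemma:tour} corresponds to the Hiking lemma of \cite{KT2}. Cutting at all available places is modelled on Kesten's irreducible bridges for self-avoiding walks \cite{Kesten}. The treatment of $1/(1-P)$ is the standard one of renewal theory, cf.\ \cite[\S V.2]{FS}. Lemma~\ref{lemma:padding} is in the spirit of the extension lemma of \cite{Yang}. None of the results of these works is used in the proofs.

The second theorem of \cite{KT2} was obtained there by modifying one of the automata. Here it follows by comparing the two versions of $P$.

\begin{theorem}[{\cite[Theorem 1.2]{KT2}}]\label{thm:geodesic}
If $G$ is $\infty$--spanned and is not a free product $C_2*\dots*C_2$, then $\delta=\gamma(G)/\omega(G)>1$, and $g_k/w_k\sim\nu\,\delta^k$ as $k\to\infty$, for some constant $\nu>0$.
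\end{theorem}

Section~\ref{sec:cuts} introduces cuts and establishes their properties. Both theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:geom} recalls their meaning for hyperbolic polytopes.

\section{Cuts of reduced words and their properties}\label{sec:cuts}

\subsection{Defining the cuts}

A \textit{subword} always consists of consecutive letters. A \textit{braid move} replaces an alternating subword $sts\cdots$ of length $m(s,t)<\infty$ by the subword $tst\cdots$ of the same length. We quote the following classical facts.
\begin{itemize}
\item[(T1)] A word is reduced if and only if no sequence of braid moves turns it into a word with two equal neighbouring letters.
\item[(T2)] Any two reduced words for the same element are related by a sequence of braid moves.
\item[(R)] Each of $\omega_G(z)$ and $\gamma_G(z)$ is a quotient $U(z)/V(z)$ of coprime polynomials with integer coefficients, where $V(0)=1$.
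\end{itemize}
Statements (T1) and (T2) are due to Tits \cite{Tits}, see \cite[Theorem 3.3.1]{BB}. In (R), rationality is due to Steinberg \cite{Steinberg} for $\omega_G$ and to Brink and Howlett \cite{BH} for $\gamma_G$, see also \cite[\S\S4.8--4.9]{BB}. By Fatou's lemma \cite[Exercise 4.2]{Stanley}, every rational series with integer coefficients has the stated form.

Let $\First(x)$ and $\Last(x)$ be the sets of first letters and of last letters of the words in $\Red(x)$. These are the left and right descent sets of $x$, and they are empty only for $x=e$. For a reduced word we use the same notation, meaning the element that it represents. Since all relators have even length, $\ell(xt)=\ell(x)\pm1$ for $t\in S$, and thus $\ell(xt)=\ell(x)+1$ whenever $t\notin\Last(x)$.

From now on $G$ is $\infty$--spanned. We fix three distinct letters $a,b,c$ with
\[
m(a,b)=m(b,c)=\infty,
\]
which exist because $\Gamma$ is connected and $n\geq3$. A \textit{cut} of $x\in G$ is a factorisation
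\[
x=yy'\qquad\text{with}\qquad \Last(y)=\{b\},\quad \First(y')=\{a\}.
\]
An element with no cuts is a \textit{block}. Finally, a \textit{tour} is a word that contains every letter of $S$ and whose neighbouring letters are adjacent in $\Gamma$. As $\Gamma$ is connected, there are tours with any prescribed first and last letters.

\subsection{Auxiliary lemmas}

\begin{lemma}[Tour lemma]\label{lemma:tour}
Let $u$ be a reduced word ending in $t_0$, and let $t_0t_1\cdots t_k$ be a tour. Then $ut_1\cdots t_k$ is reduced, and $\Last(ut_1\cdots t_k)=\{t_k\}$. The mirror statement holds for $\First$.
\end{lemma}

\begin{proof}
Let $m(s,t)=\infty$. A braid move involves at most one of $s,t$, and it preserves the set of letters in the subword that it rewrites. So it does not change which of $s,t$ occurs last in a word. By (T2), if $v$ is reduced and its rightmost letter from $\{s,t\}$ is $t$, then $s\notin\Last(v)$.

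This shows inductively that $t_i\notin\Last(ut_1\cdots t_{i-1})$, so that $ut_1\cdots t_i$ is reduced for all $i$. If $s\neq t_k$, then the last occurrence of $s$ in $ut_1\cdots t_k$ is some $t_i$ with $i<k$. It is followed by $t_{i+1}$, and $m(s,t_{i+1})=\infty$. Hence $s\notin\Last(ut_1\cdots t_k)$.
\end{proof}

\begin{lemma}[Gluing lemma]\label{lemma:gluing}
If $\Last(y)=\{b\}$ and $\First(y')=\{a\}$, then $\Red(yy')$ is the set of concatenations $\Red(y)\Red(y')$.
\end{lemma}

\begin{proof}
Every such concatenation has $ba$ at the junction. No braid move straddles the junction, since $m(a,b)=\infty$. Thus $\Red(y)\Red(y')$ is closed under braid moves. None of its words has two equal neighbouring letters, so they are reduced by (T1), and they exhaust $\Red(yy')$ by (T2).
\end{proof}

Consequently, the cuts of $x$ can be read off any single word $u\in\Red(x)$: they are the splittings $u=vv'$ with $\Last(v)=\{b\}$ and $\First(v')=\{a\}$. If $v_1$ is a non-empty suffix of $v$, then $\varnothing\neq\Last(v_1)\subseteq\Last(v)$, and likewise for prefixes of $v'$. Therefore
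\begin{equation}\label{eq:inside}
\text{a cut of $u$ lying strictly inside a subword is a cut of that subword.}
\end{equation}

Call a product of blocks $x_0x_1\cdots x_j$, $j\geq0$, \textit{admissible} if $\Last(x_{i-1})=\{b\}$ and $\First(x_i)=\{a\}$ for all $1\leq i\leq j$.

\begin{lemma}[Cutting lemma]\label{lemma:cutting}
Every $x\in G$ is an admissible product $x_0\cdots x_j$ in exactly one way. Here $j$ is the number of cuts of $x$, and $\Red(x)=\Red(x_0)\cdots\Red(x_j)$.
\end{lemma}

\begin{proof}
The formula for $\Red$ holds for every admissible product, by Lemma~\ref{lemma:gluing} and induction on $j$. In particular, such a product has the same $\First$ as its first factor and the same $\Last$ as its last factor. Applying this to $x_0\cdots x_{i-1}$ and $x_i\cdots x_j$, we see that the $j$ junctions are cuts. By \eqref{eq:inside} there are no other cuts, which gives uniqueness. Existence follows by induction on $\ell(x)$: either $x$ is a block, or it has a cut $yy'$, and we concatenate the admissible products for $y$ and $y'$.
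\end{proof}

\begin{lemma}[Padding lemma]\label{lemma:padding}
There are an integer $C$ and an at most $n^2$-to-one map $x\mapsto\widehat x$ from $G\setminus\{e\}$ to $G$ such that
\[
\First(\widehat x)=\{a\},\quad \Last(\widehat x)=\{b\},\quad \ell(\widehat x)\leq\ell(x)+C,\quad r(\widehat x)\geq r(x).
\]
If $x$ is a block, then $\widehat x$ has at most $C$ cuts.
\end{lemma}

\begin{proof}
For each $s\in S$, fix a tour $p_ss$ beginning with $a$ and a tour $sq_s$ ending with $b$. Let $C$ bound the total length of $p_s$ and $q_t$ for all $s,t$. Given $x\neq e$, choose $u\in\Red(x)$, with first letter $s$ and last letter $t$, and let $\widehat x$ be represented by $p_suq_t$. Then $x$ is determined by $\widehat x$, $s$ and $t$.

By Lemma~\ref{lemma:tour}, the words $p_su$ and $uq_t$ are reduced. Applying that lemma again to each of them shows that $p_suq_t$ is reduced, with $\Last(\widehat x)=\{b\}$ and $\First(\widehat x)=\{a\}$. It follows that $p_s\Red(x)q_t\subseteq\Red(\widehat x)$, which gives both inequalities. If $x$ is a block, then by \eqref{eq:inside} no cut of $p_suq_t$ lies strictly inside $u$, and at most $C$ positions remain.
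\end{proof}

\begin{lemma}[Three letters lemma]\label{lemma:three}
The elements $ab$ and $abcab$ are blocks of lengths $2$ and $5$, with $\First=\{a\}$ and $\Last=\{b\}$. Moreover, $\omega(G)\geq\varphi$ and $\gamma(G)\geq\gamma_0$.
\end{lemma}

\begin{proof}
Consider the words in which $b$ alternates with syllables from $\{a,c,ac,ca\}$. The only braid move that can apply to them is $ac\leftrightarrow ca$, and it preserves this form. By (T1) and (T2) these words are reduced, and two of them represent the same element only if they differ by such swaps. This proves the first claim, since $ab$ and $abcab$ have no subword $ba$ and hence no cut.

It also shows that all concatenations of $ba,bc,bac,bca$ are reduced, and that distinct concatenations of $ba,bc,bac$ represent distinct elements. So, coefficient by coefficient,
\[
\omega_G(z)\geq\sum_{j\geq0}(2z^2+z^3)^j,\qquad \gamma_G(z)\geq\sum_{j\geq0}(2z^2+2z^3)^j .
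\]
Since $\varphi^3=2\varphi+1$ and $\gamma_0^3=2\gamma_0+2$, the right-hand sides diverge at $1/\varphi$ and $1/\gamma_0$, respectively.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We treat the two growth rates together. Give each $x\in G$ the weight $\mu(x)=1$ in the word case and $\mu(x)=r(x)$ in the geodesic case. Summing $\mu(x)z^{\ell(x)}$ over five sets, we obtain the following series:
\begin{center}
\begin{tabular}{ll}
$F$: & over all of $G$, so that $F=\omega_G$ or $F=\gamma_G$;\\
$N$: & over all blocks;\\
$A$: & over the blocks with $\First=\{a\}$;\\
$B$: & over the blocks with $\Last=\{b\}$;\\
$P=\sum_k c_kz^k$: & over the blocks with $\First=\{a\}$ and $\Last=\{b\}$.
\end{tabular}
\end{center}
By Lemma~\ref{lemma:cutting}, lengths add and weights multiply in admissible products, and
\begin{equation}\label{eq:renewal}
F=N+B\,(1+P+P^2+\cdots)\,A .
\end{equation}
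By the same lemma, $P^{j+1}$ counts the elements with $\First=\{a\}$, $\Last=\{b\}$ and exactly $j$ cuts. Hence Lemma~\ref{lemma:padding}, applied to the non-trivial blocks, gives
\begin{equation}\label{eq:padding}
z^C\bigl(N(z)-1\bigr)\leq n^2\bigl(P(z)+\dots+P(z)^{C+1}\bigr)\qquad\text{for } 0<z\leq1 .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:Perron}.}
The lower bounds are in Lemma~\ref{lemma:three}. That lemma also shows that $c_2,c_5\geq1$, that $A,B\neq0$, and that the radius of convergence $\rho\geq1/n$ of $F$ is less than $1$.

For $0<z<\rho$ the sum \eqref{eq:renewal} is finite, so $P(z)<1$. Thus $P(\rho)\leq1$ by monotone convergence, and $N(\rho)<\infty$ by \eqref{eq:padding}. Since $N$ dominates $A$, $B$ and $P$, all four series converge uniformly on the disc $|z|\leq\rho$, and
\begin{equation}\label{eq:closed}
F(z)=N(z)+\frac{A(z)B(z)}{1-P(z)}\qquad\text{for } |z|<\rho .
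\end{equation}

Being rational, $F$ has a pole on the circle $|z|=\rho$. Let $\zeta$ be any such pole. Then $P(\zeta)=1$ by \eqref{eq:closed}, and so
\[
\sum_k c_k\bigl(\rho^k-\operatorname{Re}\zeta^k\bigr)=P(\rho)-1\leq0 .
\]
Every term on the left is non-negative, hence zero. Taking $k=2$ and $k=5$ gives $\zeta^2=\rho^2$ and $\zeta^5=\rho^5$, whence $\zeta=\rho$. Therefore $P(\rho)=1$, and $\rho$ is the only pole of $F$ in the closed disc.

Write $F=U/V$ as in (R). The polynomial $z^{\deg V}V(1/z)$ is monic with integer coefficients, and its roots are the reciprocals of the poles of $F$. One root is the growth rate $1/\rho$, and all the others have smaller modulus. So $1/\rho$ is a Perron number. \qed

\paragraph{Proof of Theorem~\ref{thm:geodesic}.}
In the notation above, $1-P(z)=P(\rho)-P(z)\geq\rho^2-z^2$ for $0<z<\rho$. By \eqref{eq:closed}, the function $(\rho-z)F(z)$ is bounded on this interval, so the pole at $\rho$ is simple. All other poles are farther from the origin, and partial fractions give
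\[
w_k\sim\nu_1\,\omega(G)^k,\qquad g_k\sim\nu_2\,\gamma(G)^k,\qquad\text{with }\nu_1,\nu_2>0 .
\]
It remains to show that $\gamma(G)>\omega(G)$.

Let $P_\omega$ and $P_\gamma$ be the two versions of $P$. As $G$ is not a free product of copies of $C_2$, we have $m(s,t)<\infty$ for some $s\neq t$. The element $x=sts\cdots$ of length $m(s,t)$ has two reduced words, so $r(\widehat x)\geq2$. By Lemma~\ref{lemma:cutting}, some block of $\widehat x$ has at least two reduced words, and this block is counted by $P$. Thus $P_\gamma$ dominates $P_\omega$, strictly in at least one coefficient. Hence
\[
P_\gamma\bigl(1/\omega(G)\bigr)>P_\omega\bigl(1/\omega(G)\bigr)=1=P_\gamma\bigl(1/\gamma(G)\bigr),
\]
where the first value may be infinite. Since $P_\gamma$ is non-decreasing on $(0,\infty)$, we obtain $1/\omega(G)>1/\gamma(G)$. \qed

\begin{remark}
Let $S=\{a,b,c\}$ and $m(a,c)=2$, so that $G=C_2*(C_2\times C_2)$. The blocks counted by $P$ consist of $ab$ followed by any concatenation of $cb$ and $cab$. Thus $P_\omega=z^2/(1-z^2-z^3)$ and $P_\gamma=z^2/(1-z^2-2z^3)$. Solving $P=1$ gives $\omega(G)=\varphi$ and $\gamma(G)=\gamma_0$, the extremal values computed in \cite{KT2}.
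\end{remark}

\section{Geometric applications}\label{sec:geom}

Let $G$ be generated by the reflections in the facets of a Coxeter polytope in $\mathbb H^d$ with at least three facets. Two generators are adjacent in $\Gamma$ exactly when their mirrors do not meet in $\mathbb H^d$. If this graph is connected, then both growth rates of $G$ are Perron numbers by Theorem~\ref{thm:Perron}. If in addition some two mirrors meet, then $\gamma(G)>\omega(G)$ by Theorem~\ref{thm:geodesic}. These applications are due to Kolpakov and Talambutsa, who check the hypothesis in \cite[\S4]{KT2} for polygons with at least five sides, for the L\"obell polyhedra, and for the Kaplinskaya--Vinberg polytope in $\mathbb H^{19}$.

\end{document}
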